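\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
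\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Equivariant birationality of Gale dual cubics]{Cremona transformations and equivariant birationality of Gale dual cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohning, von Bothmer and Marquand proved that a general cubic fourfold $\det M+L_1L_2L_3=0$ is birational to its Gale dual, and asked whether this persists in the presence of a group action. We prove birationality for every smooth cubic of this form, by an explicit Cremona transformation whenever the dual is smooth. We then show that smooth Gale dual cubics are $G$-birational for every finite group $G$ acting faithfully on the pair, except when $G$ is the alternating group $A_4$. The exception does occur: very general members of the $A_4$-family of B\"ohning, von Bothmer and Marquand are equivariant Fourier-Mukai partners with equivariantly birational Fano varieties of lines, and they are not equivariantly birational. This answers their question and disproves the equivariant versions of conjectures of Huybrechts and of Brooke, Frei and Marquand.
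\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

Much recent work on smooth complex cubic fourfolds $X$ asks which structures attached to $X$ control its birational type. Two candidates are the Kuznetsov component $\cA_X\subset \mathrm D^b(X)$ and the Fano variety of lines $F(X)$.

\begin{conjecture}[{\cite[Chapter 7, Conjecture 3.21]{Huy23}}]\label{cHuy}
Smooth cubic fourfolds that are Fourier-Mukai partners, meaning $\cA_X\simeq\cA_{X'}$, are birational.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 1.2]{BFM24}}]\label{cBFM}
Smooth cubic fourfolds with birational Fano varieties of lines are birational.
\end{conjecture}

See \cite{KM26} for a recent discussion. Pairs of partners related by Cremona transformations were found in \cite{FL23,BM26}. Another supply of pairs comes from the non-syzygetic cubics of \cite{BFMQ24,BFM24}. B\"ohning, von Bothmer and Marquand \cite{BvBM25a} showed that such a cubic $X$ has an equation
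\begin{equation}\label{eX}
\det M+L_1L_2L_3=0,
\end{equation}
where $M\colon F\to E$ is a $3\times3$ matrix of linear forms and the $L_i$ are linear forms. The Gale transform of these twelve forms defines a second cubic $X'=\{\det M'-L_1'L_2'L_3'=0\}$. Their main theorem identifies $X'$ as a Fourier-Mukai partner of $X$, the only nontrivial one if $X$ is very general, and shows that $X'$ is birational to $X$ if $X$ is general.

Their birational map passes through auxiliary Gushel-Mukai fourfolds. If a finite group $G$ acts, they can make it equivariant when both $E$ and $F$ are reducible and further conditions hold \cite[Section 8]{BvBM25a}. For an explicit family with $G=A_4$ they ask whether $X$ and $X'$ are $G$-birational, and whether they are $G$-equivariant Fourier-Mukai partners.

In this paper we remove the generality assumption and find exactly for which groups the equivariant statement is true. By an action on the pair $(X,X')$ we mean one induced by representations on $E$ and $F$ and by characters rescaling the $L_i$, faithful on $X$; see Definition \ref{dAction}.

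\begin{theorem}\label{tMain}
Let $X$ be any smooth cubic fourfold with equation \eqref{eX}, and let $X'$ be its Gale dual.
\begin{enumerate}
\item $X'$ is birational to $X$. If $X'$ is singular, both are rational. If $X'$ is smooth, every complete flag in $E$ determines a Cremona transformation of $\P^5$ that maps $X$ birationally onto $X'$.
\end{enumerate}
Assume moreover that $X'$ is smooth and that a finite group $G$ acts on the pair.
\begin{enumerate}\setcounter{enumi}{1}
\item $X$ and $X'$ are Fourier-Mukai partners and are stably $G$-birational, and $F(X)$ and $F(X')$ are $G$-birational.
\item If $G\not\simeq A_4$, then $X$ and $X'$ are $G$-birational.
\end{enumerate}
\end{theorem}

The group $A_4$ cannot be included in (3). The $A_4$-cubics of \cite{BvBM25a} can be written as
\begin{equation}\label{eA4}
X_{\alpha,\beta,\mu}\colon\quad (\alpha^3+\beta^3)xyz-\alpha\beta(ax^2+by^2+cz^2)+abc+\mu(a^3+b^3+c^3-3abc)=0 .
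\end{equation}
Here $A_4$ acts by even sign changes of $x,y,z$ and by simultaneous cyclic permutations of $(x,y,z)$ and $(a,b,c)$. The Gale dual is $X_{-\alpha,\beta,1/(27\mu)}$, and both cubics are smooth for general parameters.

\begin{theorem}\label{tA4}
Suppose that $X=X_{\alpha,\beta,\mu}$ and $X'=X_{-\alpha,\beta,1/(27\mu)}$ are smooth.
\begin{enumerate}
\item There is an equivalence $\cA_X\simeq\cA_{X'}$ with an $A_4$-linearised Fourier-Mukai kernel.
\item If $\mu$ is transcendental, then $X$ and $X'$ are not $A_4$-birational.
\end{enumerate}
Consequently the equivariant versions of Conjectures \ref{cHuy} and \ref{cBFM} are both false.
\end{theorem}

This answers both parts of the question in \cite{BvBM25a}. The failure is invisible to subgroups and to stable invariants: by Theorem \ref{tMain}, these cubics are equivariantly birational for every proper subgroup of $A_4$, and they are stably $A_4$-birational. The examples with involutions in \cite{BvBM25b} are of another nature. There the Fano varieties also fail to be equivariantly birational, and neither conjecture is contradicted.

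Some parts of Theorem \ref{tMain} are close to earlier work. For smooth $X'$ and trivial $G$, the bare existence of a birational map also follows from \cite{BvBM25a} by specialisation \cite{KT19}. The statement on Fano varieties is proved in \cite{BvBM25a} under a nondegeneracy hypothesis, and we pass from it to Kuznetsov components with the Torelli theorem of Guo and Zhang \cite{GZ26}. The main new results are the Cremona transformation, Theorem \ref{tMain}(3) and Theorem \ref{tA4}.

The idea behind Theorem \ref{tA4}(2) is the following. The Klein four-group fixes a plane cubic curve in $X$ and one in $X'$. An element of order three translates both curves, but by different kinds of $3$-torsion points, as one sees when the curves degenerate to triangles. Such a curve is not a birational invariant, since blowing it up replaces it by three curves that are permuted. However, the blowup leaves a trace in quantum cohomology, by Iritani's theorem \cite{Iri23}. We record this trace using the atoms of Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY25}. The idea of combining equivariant atoms with fixed loci is due to Cavenaghi, Katzarkov and Kontsevich \cite{CKK25}. Atoms with complex coefficients do not see translations, and they do not distinguish the blowup of an elliptic curve from the blowup of a ruled surface over it. We therefore follow each atom into two fivefolds that contain the fourfold as a fibre. One is a degenerating family and detects the translation. The other is a twisted constant family and detects the ruled surfaces.

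The paper is organised as follows. Section \ref{sCremona} constructs the Cremona transformation, and Section \ref{sG} makes it equivariant for $G\not\simeq A_4$. Section \ref{sFano} treats Fano varieties and Kuznetsov components. Section \ref{sAtoms} sets up the blowup formula in the form we need. Section \ref{sInvariant} builds the birational invariant, and Section \ref{sA4} evaluates it on the $A_4$-cubics.

\section{Gale duality as a Cremona transformation}\label{sCremona}

In this section we prove Theorem \ref{tMain}(1). Let $E=F=\C^3$. The spaces $W=\Hom(F,E)\oplus\C^3$ and $W^*=\Hom(E,F)\oplus\C^3$ are dual under
\[
\langle (M,L),(M',L')\rangle=\tr(MM')+\textstyle\sum_i L_iL_i' .
\]
Put $f=\det M+L_1L_2L_3$ and $f'=\det M'-L_1'L_2'L_3'$. The linear forms in the equation of a smooth cubic \eqref{eX} embed a six-dimensional space $V$ into $W$, and
\[
X=\{f=0\}\subset\P(V),\qquad X'=\{f'=0\}\subset\P(V^\perp).
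\]
This is the definition of \cite{BvBM25a} with $M'$ transposed. It is symmetric in $X$ and $X'$, up to the signs of the $L_i$ and $L_i'$.

Call a nonzero vector of $W$ or $W^*$ \emph{degenerate} if its matrix has rank at most one and at most one of its last three coordinates is nonzero. These vectors are the zeros of $\nabla f$ and $\nabla f'$.

\begin{lemma}\label{lSing}
Let $X$ be smooth. Then $V$ contains no degenerate vector, and the $L_i$ are pairwise independent on $V$. The singular points of $X'$ are given by the degenerate vectors of $V^\perp$. Thus $X'$ is smooth if and only if, for every $i$ and every nonzero row vector $e$, the four linear forms $(eM,L_i)$ are independent on $V$.
\end{lemma}

\begin{proof}
A degenerate vector of $V$ would be a singular point of $X$. If $L_1,L_2$ were dependent, they would vanish on a $\P^4$. This $\P^4$ meets the locus $\rk M\le1$, which gives a degenerate vector.

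Let $x'=(M',L')$ be a singular point of $X'$ that is not degenerate. Then
\[
x=\nabla f'(x')=(\adj M',-L_2'L_3',-L_1'L_3',-L_1'L_2')
\]
is a nonzero vector of $V$, and $\nabla f(x)=\det(M')\,x'\in V^\perp$. So $X$ is singular at $x$, a contradiction. Finally, a degenerate vector of $V^\perp$ is the same as a linear relation among the forms $(eM,L_i)$ for some $e$ and $i$.
\end{proof}

Singular duals do occur. If $M$ and the $L_i$ involve complementary sets of four and two variables, the $L_i'$ are proportional.

Write $r_1,r_2,r_3$ for the rows of $M$ and $c_1,c_2,c_3$ for the columns of $M'$. The linear space $\{r_3=L_3=0\}$ lies in $X$, and projection from it is the rational map $u=r_3/L_3$. The fibre over a general point $u$ of the image is the quadric
\[
C_u=\{\det(r_1,r_2,u)+L_1L_2=0\}\subset\P(\Pi_u),\qquad \Pi_u=\{r_3=L_3u\}\subset V,
\]
and it is smooth by generic smoothness. Let $\bar r_i$ be the class of $r_i$ in $\C^3/\C u$. For $i,j\in\{1,2\}$, the linear space $\{\bar r_i=L_j=0\}\subset\P(\Pi_u)$ lies in $C_u$.

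\begin{proposition}\label{pSingular}
If $X$ is smooth and $X'$ is singular, then both are rational.
\end{proposition}

\begin{proof}
By Lemma \ref{lSing}, a singular point $x'$ of $X'$ is a relation among forms $(eM,L_i)$, say $(r_3,L_3)$. As $X$ contains no $\P^3$, the relation is unique up to scale and these forms define a plane in $X$. So $X$ is birational to a quadric surface bundle over $\P^2$ with fibres $C_u$. The three equations $\bar r_2=L_2=0$ give a rational point on the generic fibre, so $X$ is rational.

The plane and $i$ determine $e$ up to scale. Otherwise $\rk M\le1$ on the plane, which would then contain a degenerate vector. Since $X$ contains only finitely many planes, $X'$ has isolated singularities and is therefore integral. Projection from $x'$ shows that $X'$ is rational, unless it is a cone with vertex $x'$ over a smooth cubic threefold.

Suppose that it is such a cone. If $L_3'(x')\ne0$, the threefold is $X'\cap\{L_3'=0\}$, which is determinantal and hence singular. Otherwise we may assume $x'=(\mathrm{diag}(0,0,1),0)$. Then the upper left $2\times2$ minor of $M'$ vanishes on $V^\perp$, so its four entries span a space of dimension at most two. Hence $V$ contains a pencil of vectors $(M,0)$ with $M$ supported in that block. One of them is degenerate, a contradiction.
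\end{proof}

From now on $X$ and $X'$ are both smooth. Then $\{r_3=L_3=0\}$ is a line and $C_u$ is a conic.

\begin{lemma}\label{lCoord}
For general $u$ and all $i,j\in\{1,2\}$, the forms $(\bar r_i,L_j)$ are coordinates on $\Pi_u$.
\end{lemma}

\begin{proof}
Otherwise they vanish at a single point of the smooth conic $C_u$, and we obtain a rational section of the conic bundle. But the Picard group of the blowup of $X$ along the line is generated by the hyperplane class and the exceptional divisor. Both have degree two on $C_u$.
\end{proof}

Let $\cF$ be a complete flag in $E$ and let $\fb\subset\End(E)$ be the algebra preserving it. After a change of basis of determinant one, $\fb$ consists of the upper triangular matrices. It acts on $W$ by $b\cdot(M,L)=(bM,(b_{ii}L_i)_i)$. The condition $\langle\fb x,x'\rangle=0$ reads
\begin{equation}\label{eBilinear}
r_j\cdot c_i=0\quad(j>i),\qquad r_i\cdot c_i+L_iL_i'=0\quad(i=1,2,3).
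\end{equation}
The sum of the last three equations holds on $V\times V^\perp$. So \eqref{eBilinear} amounts to five bilinear equations on $\P^5\times\P^5$.

\begin{theorem}\label{tCremona}
For every flag $\cF$, the equations \eqref{eBilinear} define a birational map $\varphi_\cF\colon\P(V)\dashrightarrow\P(V^\perp)$ that restricts to a birational map $X\dashrightarrow X'$.
\end{theorem}

\begin{proof}
Let $x\in X$ be general and $u=u(x)$. In particular $\det M=-L_1L_2L_3\neq0$ at $x$. If $b\in\fb$ and $bx\in V$, then $bx\in\Pi_u$, and its coordinates $(\bar r_2,L_2)$ are $b_{22}$ times those of $x$. So $bx=b_{22}x$ and $b$ is a scalar. Hence the five equations for $x'$ are independent, and they have a unique solution $x'=\varphi_\cF(x)\in\P(V^\perp)$.

The matrix $MM'$ is triangular with diagonal entries $-L_iL_i'$. Taking determinants gives $x'\in X'$. Put $v=(r_2\times u)/L_2$, evaluated at $x$. Then \eqref{eBilinear} gives
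\begin{equation}\label{eUV}
c_1=L_1'v,\qquad c_1\times c_2=-L_1'L_2'u .
\end{equation}

We claim that $L_1'L_2'\ne0$ at $x'$. We have $c_1,c_2\in u^\perp$ and $u\cdot c_3+L_3'=0$. So $x'\in V^\perp$ implies
\begin{equation}\label{eRelation}
\bar r_1(y)\cdot c_1+L_1(y)L_1'+\bar r_2(y)\cdot c_2+L_2(y)L_2'=0\qquad\text{for all }y\in\Pi_u .
\end{equation}
If $L_1'=0$, then $c_1=0$, and Lemma \ref{lCoord} gives $c_2=0$ and $L_2'=0$. Then $x'$ is degenerate, which is impossible. If $L_1'\neq0=L_2'$, apply \eqref{eRelation} to a vector $y\neq0$ with $\bar r_2(y)=0$. We get $\bar r_1(y)\cdot v+L_1(y)=0$. By Lemma \ref{lCoord} this is a nontrivial affine equation for $v$, and it depends only on $u$. By the same lemma, $v$ traces out a smooth conic in $u^\perp$ as $x$ moves in $C_u$. So the equation fails for general $x$, and the claim follows.

By \eqref{eUV}, $x'$ now determines $u$ and $v$, and hence $x$. So $\varphi_\cF$ maps $X$ birationally onto $X'$. The equations \eqref{eBilinear} are symmetric in the two cubics, after transposing and reversing the order of the indices. Therefore at $(x,x')$ they also have rank five as equations for $x$. Both rank conditions are open, so $\varphi_\cF$ is birational on $\P(V)$.
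\end{proof}

\section{Gale dual $G$-cubic fourfolds}\label{sG}

The aim of this section is to prove Theorem \ref{tMain}(3). We continue to assume that $X$ and $X'$ are smooth.

\begin{definition}\label{dAction}
An \emph{action} of a finite group $G$ on the pair $(X,X')$ is a homomorphism
\[
G\to\GL(E)\times\GL(F)\times(\C^*)^3,\qquad g\mapsto(g_E,g_F,t_1,t_2,t_3),
\]
with $\det g_E=t_1t_2t_3\det g_F$, such that the action $(M,L_i)\mapsto(g_EMg_F^{-1},t_iL_i)$ preserves $V$ and is faithful on $X$. The dual representation gives the action on $X'$.
\end{definition}

We may twist $E$ and $F$, or $E$ and all the $t_i$, by a common character without changing the actions on the cubics. By construction
\[
g\circ\varphi_\cF\circ g^{-1}=\varphi_{g\cF}.
\]
So $\varphi_\cF$ is equivariant if $G$ fixes $\cF$, and this already settles all abelian groups. In general $(x,\cF)\mapsto(\varphi_\cF(x),\cF)$ is a $G$-birational map $X\times\mathrm{Fl}(E)\dashrightarrow X'\times\mathrm{Fl}(E)$. The group also acts faithfully on $X'$, as will follow from Proposition \ref{pFano}. So by the no-name lemma $X\times\P^3$ and $X'\times\P^3$ are $G$-birational, with trivial action on $\P^3$.

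\begin{proposition}\label{pReducible}
If $E$ or $F$ is reducible, then $X$ and $X'$ are $G$-birational.
\end{proposition}

\begin{proof}
After transposing and twisting, we may assume that $G$ fixes the row vector $e=(0,0,1)\in E^*$ and that $t_3=1$. The maps $u=eM/L_3$ on $X$ and $u'=-L_3'\,e(M')^{-1}$ on $X'$ are then equivariant rational maps to $F^*$. Let $E_2=\ker e$. The flags containing $E_2$ are parametrised by $\P(E_2)$, and for each of them $u'\circ\varphi_\cF=u$ by \eqref{eBilinear}.

We claim that $g_F=1$ implies $g_E=1$. Choose the basis so that $g_E=\mathrm{diag}(a_1,a_2,1)$. Then $g$ preserves $\Pi_u$. By Lemma \ref{lCoord} its eigenvalues there are $a_i,a_i,t_j$, for all $i,j\in\{1,2\}$. So $a_1=a_2=a$ and $t_1=t_2=t$, with $a^2=t^2$. Since $L_3$ is invariant, one eigenvalue is $1$. If $a\neq1$, then $t=1$ and $a=-1$. In that case $g$ fixes a four-dimensional subspace of $V$, on which $r_1=r_2=0$ and $f=L_1L_2L_3$. This contradicts the smoothness of $X$ and of the fixed scheme $X^g$, and proves the claim.

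So $E_2$ is a representation of the image of $G$ in $\GL(F)$, which acts generically freely on $F^*$. By the no-name lemma there is an equivariant rational map $s\colon F^*\dashrightarrow\P(E_2)$ whose graph passes through a general point. The map $x\mapsto\varphi_{s(u(x))}(x)$ is equivariant. It sends the general fibre of $u$ birationally onto the corresponding fibre of $u'$, so it is birational.
\end{proof}

\begin{proposition}\label{pIrreducible}
If $E$ and $F$ are irreducible, then $G\simeq A_4$.
\end{proposition}

\begin{proof}
By Lemma \ref{lSing}, each of $V$ and $V^\perp$ has at least two one-dimensional summands. So $W\simeq V\oplus(V^\perp)^*$ has at least four, and $\Hom(F,E)$ has at least one. After twisting we may thus assume $F=E$ and $W=\End(E)\oplus\C^3$. If $\End(E)$ has only one one-dimensional summand, then $V$ has exactly two, so that
\begin{equation}\label{eFour}
\text{the traceless part of $\End(E)$ has a four-dimensional subrepresentation.}
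\end{equation}

Suppose that $g_E$ is a scalar. An eigenspace of $g$ in $W$ with eigenvalue different from $1$ is spanned by $m$ coordinate vectors of $\C^3$, where $1\le m\le3$. The corresponding eigenspaces in $V$ and $V^\perp$ have dimensions adding up to $m$. By Lemma \ref{lSing} each has dimension at least $\min(m,2)$, which is impossible. So $g$ acts trivially on $W$, and $g=1$. Hence $G$ is an irreducible subgroup of $\GL(E)$ without nontrivial scalars.

If $G$ is primitive, it is $A_5$ or $\mathrm{PSL}_2(\mathbb F_7)$ by the classification in \cite{Bli17}. Indeed, $A_6$ and the three Hessian groups contain commuting elements of $\PGL_3$ whose lifts do not commute. The irreducible summands of $\End(E)$ then have dimensions $1,3,5$ or $1,8$, contradicting \eqref{eFour}.

So $G$ is monomial and contains an element permuting the axes cyclically. Let $T\subset G$ be the diagonal subgroup, and let $\chi_{ij}$ be its weight on the $(i,j)$ matrix entry. The weights $\chi_{12},\chi_{23},\chi_{31}$ are nontrivial, since otherwise $T=1$ and $G\subset S_3$. They are distinct, since otherwise a commutator with the cyclic element would be a nontrivial scalar. Therefore the irreducible summands of the off-diagonal part $O\subset\End(E)$ have dimension $3$ or $6$. The other irreducible summands of $W$ have dimension at most two. As $V$ and $V^\perp$ both have one-dimensional summands, $\dim (V\cap O)=3$.

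Since $V$ contains no degenerate vector, the six weights on $O$ are not all distinct. So $\chi_{12}$ equals $\chi_{21}$, $\chi_{32}$ or $\chi_{13}$. The last two options make a weight trivial. Hence all weights have order two, $T\simeq(\Z/2)^2$, and $G$ is $A_4$ or $S_4$. For $S_4$ the summands of $\End(E)$ have dimensions $1,2,3,3$, contradicting \eqref{eFour}.
\end{proof}

The two propositions prove Theorem \ref{tMain}(3).

\begin{example}\label{exA4}
Let $A_4$ act on $E=F$ by even sign changes and cyclic permutations, and let $\omega$ be a primitive cube root of unity. The forms
\[
M=\begin{pmatrix}a&\beta z&\alpha y\\ \alpha z&b&\beta x\\ \beta y&\alpha x&c\end{pmatrix},\qquad
\begin{aligned}L_1&=\mu(a+b+c),\\ L_2&=a+\omega b+\omega^2c,\\ L_3&=a+\omega^2b+\omega c\end{aligned}
\]
give the cubic \eqref{eA4}. This is the family of \cite[Section 8]{BvBM25a}, where $\mu=\gamma/(27\delta\lambda^2)$ in the notation used there. On $V^\perp$ the matrix $M'$ has the same shape, with $\alpha$ replaced by $-\alpha$. Its diagonal entries $a',b',c'$ are $-(\mu L_1'+\omega^kL_2'+\omega^{2k}L_3')$ for $k=0,1,2$. Hence
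\[
a'^3+b'^3+c'^3-3a'b'c'=-27\mu L_1'L_2'L_3',
\]
and $X'=X_{-\alpha,\beta,1/(27\mu)}$ equivariantly. The cubics \eqref{eA4} are dense in the linear system spanned by $xyz$, $ax^2+by^2+cz^2$, $abc$ and $a^3+b^3+c^3$. This system contains the smooth cubic $ax^2+by^2+cz^2+a^3+b^3+c^3$. So $X$ and $X'$ are smooth for general parameters.
\end{example}

\section{Fano varieties of lines and Kuznetsov components}\label{sFano}

We now complete the proof of Theorem \ref{tMain}(2) and prove Theorem \ref{tA4}(1). The conics used below also appear in \cite[Section 6]{BvBM25a}, where they are related to an EPW sextic. We compare them directly by means of $\varphi_\cF$.

\begin{proposition}\label{pFano}
If $G$ acts on a pair of smooth Gale dual cubics, then $F(X)$ and $F(X')$ are $G$-birational.
\end{proposition}

\begin{proof}
Twist so that $t_3=1$, and consider
\[
\cQ=\{(x,(e:u)) \mid eM=L_3u,\ \ u\adj M=-L_1L_2e\}\subset X\times\P(E^*\oplus F^*).
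\]
The $6\times6$ matrix of these equations is half of a matrix factorisation of $f$ and has determinant $f^3$. So it has constant rank three on the smooth cubic $X$, and $\cQ$ is a $\P^2$-bundle over $X$. For $e=(0,0,1)$ the fibre of $\cQ\to\P^5$ over $(e:u)$ is $C_u$.

Since $\Pic\cQ$ is generated by the two hyperplane classes, the preimage of a prime divisor in $\P^5$ is a prime divisor. So the fibre over a generic point of the discriminant is a pair of conjugate lines. Let $\Sigma$ be the double cover of the discriminant divisor that parametrises these lines. A regular conic over a discrete valuation ring with such a special fibre is determined by its generic fibre, as it corresponds to the unique maximal order of a ramified quaternion algebra. So, up to birational equivalence, $\Sigma$ depends functorially on the generic conic.

Define $\cQ'$ and $\Sigma'$ in the same way from the equations $uM'=-L_3'e$ and $e\adj M'=-L_1'L_2'u$. Over $\{e\neq0\}\subset\P^5$, the flags containing $\ker e$ form a $\P^1$-bundle. After pulling back to it, the maps $\varphi_\cF$ give a $G$-equivariant isomorphism between the generic conics of $\cQ$ and $\cQ'$. The induced birational map between the pullbacks of $\Sigma$ and $\Sigma'$ descends, because the fibres $\P^1$ are geometrically connected. Thus $\Sigma$ and $\Sigma'$ are $G$-birational.

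For a line $\ell\subset X$, the points $(e:u)$ whose fibre contains $\ell$ form a linear space. For general $\ell$ it is a single point: $e$ spans the left kernel of $M$ at $\ell\cap\{L_3=0\}$, and $u=eM/L_3$ on $\ell$. A general line lies in no plane of $X$, so the fibre over this point is a conic. Hence one component of the fourfold $\Sigma$ is birational to $F(X)$. All the others are covered by linear spaces of positive dimension. So $F(X)$ is birational to the only component of $\Sigma$ that is not uniruled. The same holds for $F(X')$ and $\Sigma'$.
\end{proof}

Let $\widetilde H(X)$ be the Mukai lattice of $\cA_X$. Let $\lambda_1,\lambda_2$ be the classes of the projections of $\mathcal O_\ell(1)$ and $\mathcal O_\ell(2)$ for a line $\ell$. Then $\lambda_i^2=2$ and $(\lambda_1,\lambda_2)=-1$.

\begin{corollary}\label{cMukai}
There is a $G$-equivariant orientation-preserving Hodge isometry $\theta\colon\widetilde H(X)\to\widetilde H(X')$ with $\theta(\lambda_1)=\pm\lambda_1'$, and $\cA_X\simeq\cA_{X'}$.
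\end{corollary}

\begin{proof}
By \cite{Add16} there is a natural Hodge isometry $H^2(F(X),\Z)\simeq\lambda_1^\perp$. So Proposition \ref{pFano} gives an equivariant Hodge isometry $\lambda_1^\perp\simeq\lambda_1'^\perp$. The discriminant groups have order two, so it extends by $\lambda_1\mapsto\pm\lambda_1'$ with either sign. One of the two extensions preserves orientations. Every orientation-preserving Hodge isometry of Mukai lattices of smooth cubic fourfolds is induced by an equivalence \cite[Theorem 1.1]{GZ26}.
\end{proof}

From now on $G=A_4=K\rtimes\langle\sigma\rangle$, where $K$ is the Klein four-group and $\sigma$ has order three.

\begin{proof}[Proof of Theorem \ref{tA4}(1)]
The action on $X$ preserves the equation and has determinant one, so it is symplectic. An involution of $K$ fixes a line and a cubic surface, so its trace on $\widetilde H(X)$ is $2+9-3=8$. Thus $\widetilde H(X)^K$ has rank $12$. It contains $\lambda_1,\lambda_2$ and the transcendental lattice. So the algebraic Mukai lattice has rank at least $14$ and its discriminant group has at most $10$ generators. It therefore contains a hyperbolic plane \cite[Corollary 1.13.5]{Nik80}.

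By \cite[Lemma 32.5, Proposition 33.1]{BLMNPS}, $\cA_X$ and $\cA_{X'}$ are then Fourier-Mukai equivalent to derived categories of K3 surfaces, compatibly with the distinguished components $\Stab^\dagger$ of the stability manifolds. Let $\mathcal P_0^+$ be the set of complexified algebraic classes whose real and imaginary parts span a positively oriented positive plane, and which are orthogonal to no algebraic $(-2)$-class. We use three facts.
\begin{enumerate}
\item[(i)] The central charge $\Stab^\dagger\to\mathcal P_0^+$ is a Galois covering. Its group is the group of cohomologically trivial autoequivalences preserving $\Stab^\dagger$ \cite[Theorem 1.1]{Bri08}.
\item[(ii)] The isometry $\theta$ is induced by an equivalence $\Phi$ matching the distinguished components. Indeed, the equivalences used in the derived Torelli theorem for K3 surfaces respect these components \cite{Har12}.
\item[(iii)] There are points $s\in\Stab^\dagger(\cA_X)$ and $s'\in\Stab^\dagger(\cA_{X'})$ fixed by all automorphisms of the respective cubics \cite{Ouc21}.
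\end{enumerate}

The set $(\mathcal P_0^+)^G$ is connected, being the complement of a locally finite union of complex hyperplanes in a connected complex manifold. Inside it, join the central charges of $s$ and $\Phi^{-1}(s')$ by a path. The lift starting at $s$ consists of $G$-fixed points, by uniqueness of lifts. Call its end point $s_1$. By (i) we can change $\Phi$, keeping $\theta$, so that $\Phi(s_1)=s'$. For $g\in G$, the autoequivalence $\Phi^{-1}g_*\Phi g_*^{-1}$ is cohomologically trivial and fixes $s_1$. So it is isomorphic to the identity, and the kernel of $\Phi$ is $G$-invariant.

This kernel is simple, so the obstruction to linearising it is a class $\eta\in H^2(A_4,\C^*)=\Z/2$ \cite{Plo07}. The three coordinate lines of the plane $a=b=c=0$ lie in $X$ and form a $G$-orbit, and likewise for $X'$. They give linearised objects $P\in\cA_X$ and $P'\in\cA_{X'}$ of classes $3\lambda_1$ and $3\lambda_2'$. The space $\mathrm{Ext}^*(\Phi P,P')$ is a projective representation of $G$ with class $\eta$. Its Euler characteristic is $\pm9$, so its dimension is odd. Hence $\eta=0$.
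\end{proof}

\section{Atoms of families over curves}\label{sAtoms}

The purpose of this section is to compare the blowup formula for a fibration with the blowup formula for a fibre. Cohomology has complex coefficients. For a smooth projective variety $Y$ and $\tau=\sum_k\tau^{(2k)}\in H^\ev(Y)$, let $\star_\tau$ be the big quantum product. Let
\[
\kappa=\Bigl(c_1(Y)+\sum_k(1-k)\tau^{(2k)}\Bigr)\star_\tau
\]
be multiplication by the Euler class. We use three standard facts.

\begin{enumerate}
\item[(Q1)] If $Y$ is connected and $K_Y$ is nef, then $\kappa-\tau^{(0)}$ raises degrees, by the dimension axiom. So $\kappa$ has a single eigenvalue.
\item[(Q2)] Let $Y\to T$ be a morphism to a smooth projective variety without rational curves. The spaces of genus zero stable maps then map to $T$, and their virtual classes pull back to those of a smooth fibre. Hence $\star_\tau$ is $H^*(T)$-linear. Moreover, restriction to a smooth fibre commutes with the product, with $\kappa$, and with the fundamental solution of the quantum connection. The same holds for $T\times\P^1\to T$ if $T$ is a surface with nef canonical class. This follows from the product formula \cite{Beh99}, since the genus zero invariants of $T$ in nonzero degrees vanish for dimension reasons.
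\item[(Q3)] In (Q2), suppose that the general fibre is $\P^1$. Suppose also that the Euler class lies in a subring $H^*(T)\oplus\xi H^*(T)$, where $\xi$ is the relative anticanonical class. Then $H^{>0}(T)$ generates a nilpotent ideal of this subring, and the quotient is the quantum cohomology of $\P^1$. So $\kappa$ has exactly the two eigenvalues it has on $\P^1$. They split the subring into two copies of $H^*(T)$.
\end{enumerate}

Let $\Gamma$ be a finite group. For $i=1,2$ fix a smooth projective curve $B_i$ of positive genus, with a $\Gamma$-action and a fixed point $o_i$.

\begin{definition}\label{dSystem}
A \emph{system} $\bY=(Y_0,Y_1,Y_2)$ consists of smooth projective $\Gamma$-varieties, possibly disconnected or empty, and equivariant morphisms $Y_i\to B_i$ that are smooth over $o_i$ with fibre $Y_0$. We require that $Y_1$ and $Y_2$ carry invariant ample classes with the same restriction to $Y_0$. Systems $(Y_0,Y_1)$ with only one fibration are defined and treated in the same way.
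\end{definition}

Let $P(\bY)$ be the space of pairs $(\tau_1,\tau_2)$ with $\tau_i\in H^\ev(Y_i)^\Gamma$ that have a common restriction $\tau_0$ to $Y_0$. Let $\kappa_i$ be the operator $\kappa$ of $Y_i$ at $\tau_i$. We identify two curve classes, and their Novikov monomials $Q^d$, if they define the same linear function on the degree two part of $P(\bY)$. Because of the ample classes, only finitely many effective classes are identified with a given one. By the divisor and dimension axioms, the matrix entries of the $\kappa_i$ are series
\begin{equation}\label{eSeries}
\textstyle\sum_dQ^d\,e^{d(\tau^{(2)})}\,p_d ,
\end{equation}
where $p_d$ is a polynomial in the coordinates of $P(\bY)$ of cohomological degree other than two. These entries generate a domain $R(\bY)$.

\begin{definition}
For $\lambda$ in an algebraic closure of the fraction field of $R(\bY)$, let $H_i(\lambda)$ be the generalised eigenspace of $\kappa_i$. It is a $\Z/2$-graded representation of $\Gamma$. The nonzero triples $(H_0(\lambda),H_1(\lambda),H_2(\lambda))$ are the \emph{atoms} of $\bY$. Their isomorphism classes form a multiset $\At(\bY)$.
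\end{definition}

A homomorphism from $R(\bY)$ to an algebraically closed field extends to the eigenvalues, since they are integral over $R(\bY)$. The characteristic polynomials on the isotypic components of each parity specialise accordingly. So \emph{specialisation can only merge atoms}.

\begin{proposition}\label{pBlowup}
Let $\bY$ be a system of connected varieties. Let $\bZ$ be a system of invariant subvarieties $Z_i\subset Y_i$ of codimension $r\geq2$, some of which may be empty. Then
\[
\At(\Bl_\bZ\bY)=\At(\bY)+(r-1)\At(\bZ).
\]
\end{proposition}

\begin{proof}
We recall Iritani's theorem \cite[Theorem 5.18]{Iri23} for a blowup $\widetilde Y=\Bl_ZY$ with exceptional divisor $D$. See \cite[Theorem 5.2]{Fay26} for its use with group actions and disconnected centres. The Novikov rings are mapped to the graded completion $\Lambda=\C(\!(q^{-1/(2r-2)})\!)[\![Q]\!]$, where $Q$ is the Novikov variable of $Y$. A class $d$ on $\widetilde Y$ goes to $Q^{\bar d}q^{-D\cdot d}$, and a class $d$ on $Z$ goes to $Q^{\bar d}q^{-c_1(N_{Z/Y})\cdot d/(r-1)}$. Here $\bar d$ is the image of $d$ in $Y$. Over $\Lambda$ there is an invertible formal change of variables
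\[
\tilde\tau\mapsto(\tau^\circ+t,\ \varsigma_0^\circ+s_0,\ \dots,\ \varsigma_{r-2}^\circ+s_{r-2})\in H^*(Y)\oplus H^*(Z)^{r-1}.
\]
There is also an isomorphism $\Psi$ from the quantum $D$-module of $\widetilde Y$ to the sum of the pulled-back quantum $D$-modules of $Y$ and of $r-1$ copies of $Z$. Both preserve parity. At the value $z=0$ of the connection parameter, $\Psi$ intertwines the operators $\kappa$.

These data are characterised as follows; see \cite[Section 5.8]{Iri23} and \cite[Section 3]{Iri26}. The initial values $\tau^\circ,\varsigma_j^\circ,\Psi^\circ$ are given by universal formulas in pullbacks, Gysin maps and Chern classes of $N_{Z/Y}$. Let $\mathsf M$ be the direct sum of the fundamental solutions of $Y$ and of the copies of $Z$, normalised to be the identity at $Q=t=s=0$. Then
\[
(\Psi^\circ)^{-1}\mathsf M=\mathsf M'\Psi^{-1},\qquad \mathsf M'=\mathrm{id}+O(z^{-1}),\qquad \mathsf M'(1)=1+\tilde\tau z^{-1}+O(z^{-2}),
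\]
and $\Psi^{\pm1}$ involve no negative powers of $z$.

We argue as Iritani does for the Hodge group in \cite{Iri26}. Let $\rho$ be either the restriction from $Y_i$ to $Y_0$ or the action of an element of $\Gamma$. Apply it also on the centres, the blowups and the parameters. By transversality, $\rho$ commutes with the initial values. It commutes with $\mathsf M$ by (Q2), respectively by invariance of Gromov-Witten theory under automorphisms. Hence
\[
(\mathsf M')^{-1}\rho\,\mathsf M'=\Psi^{-1}\rho\,\Psi .
\]
The left side is $\rho+O(z^{-1})$ and the right side has no negative powers of $z$, so both equal $\rho$. Thus $\Psi$ and the change of variables commute with $\rho$. (For an empty centre both are the identity.) We obtain a formal isomorphism between $P(\Bl_\bZ\bY)$ and $P(\bY)\oplus P(\bZ)^{r-1}$. Over it, each of the three operators $\kappa_i$ decomposes equivariantly into $r$ summands.

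The substitutions involved are injective on the rings $R$. Indeed, only finitely many terms of a series \eqref{eSeries} give the same monomial in $Q$, or in $(Q,q)$ in the case of the blowup. Their exponentials are linearly independent over polynomials, and translation by the initial values preserves this. So the summands have the atoms of $\bY$ and of $\bZ$. Finally, the coefficients of the unit class in $t,s_0,\dots,s_{r-2}$ are independent variables, and each of them shifts the spectrum of exactly one summand. Hence different summands share no eigenvalue.
\end{proof}

\section{A birational invariant of $A_4$-fourfolds}\label{sInvariant}

Let $\KK$ be the algebraic closure of the function field of a complex curve. In this section we attach numbers to smooth projective $G$-varieties over $\KK$, where $G=A_4=K\rtimes\langle\sigma\rangle$.

Only finitely many varieties and maps will occur. We choose a smooth projective curve $B$ of positive genus with $\C(B)\subset\KK$, such that all of them, and their components, are defined over $\C(B)$. We then choose a dense open set $U\subset B$ over which they extend to smooth projective families. Statements below are understood to hold once $\C(B)$ is large enough and $U$ is small enough. After that we fix the following data.
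\begin{itemize}
\item A point $o\in U$, and a cyclic triple cover $B_1\to B$ with a ramification point $o_1$ over $o$. The group $G$ acts on $B_1$ through $G/K\simeq\mathrm{Gal}(B_1/B)$.
\item A connected curve $D$ with a faithful $G$-action, such that $\sigma$ and the involutions have fixed points and $B_2=D/K$ has positive genus. For example, pull back $\P^1\to\P^1/G$ along a general double cover of genus one. Let $D^\circ$ be the locus where $K$ acts freely, and let $o_2\in D^\circ/K$ be the image of a fixed point of $\sigma$.
\end{itemize}

Let $Y$ be a smooth projective $G$-variety over $\KK$, with family $Y_U\to U$. A \emph{model} of $Y$ is a system $(Y_0,Y_1,Y_2)$ in which $Y_0$ is the fibre over $o$, and $Y_1$ and $Y_2$ are compactifications of
\[
Y_U\times_BB_1\qquad\text{and}\qquad (Y_0\times D^\circ)/K .
\]
On the first, $G$ acts diagonally. The second is the quotient by the diagonal action. On it, $K$ acts through the first factor and $\sigma$ acts diagonally. Models exist: take closures in the embeddings given by a linearised relatively very ample line bundle, and resolve equivariantly.

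\begin{definition}
An atom $(H_0,H_1,H_2)$ of a model is \emph{elliptic} if $H_0^\odd$ is two-dimensional with trivial $G$-action and $\dim(H_0^\ev)^G=2$. For any atom, put
\[
\delta=\tr(\sigma\mid H_1^\ev),\qquad
\varepsilon=\begin{cases}+1&\text{if $K$ acts trivially on }H_0\oplus H_2^\odd,\\-1&\text{otherwise.}\end{cases}
\]
Let $\nu(Y)$ be the sum of $\varepsilon\delta$ over the elliptic atoms.
\end{definition}

\begin{lemma}\label{lNu}
If $G$ permutes two or more components of $Y$ transitively, then $\nu(Y)=0$. For connected $Y$, the number $\nu(Y)$ does not depend on the model, and
\[
\nu(\Bl_ZY)=\nu(Y)+(r-1)\nu(Z)
\]
for every smooth centre $Z$ of codimension $r\geq2$ whose components form one $G$-orbit.
\end{lemma}

\begin{proof}
In the first case $H_0^\odd$ is induced from a proper subgroup, so no atom is elliptic.

Let $Y$ be connected. Any two models are dominated by a third. We use equivariant weak factorisation \cite[Theorem 0.3.1]{AKMW}, \cite{AT19}. It factors a morphism of compactifications $Y_i'\to Y_i$ into blowups and blowdowns with smooth invariant centres in the boundary fibres, through varieties projective over $Y_i$. Each of these varieties has an invariant ample class that is the pullback of the given one minus an exceptional $\mathbb Q$-divisor. So we stay among systems. The atoms of the centres have $H_0=0$, and Proposition \ref{pBlowup} gives the independence.

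By embedded resolution we can choose a model of $Y$ in which the closures of $Z$ form a model of $Z$. Proposition \ref{pBlowup} then gives the formula.
\end{proof}

Let $C$ be a curve of genus one over $\KK$ on which $G$ acts by translations. Then $K$ acts trivially. We may assume that $C$ has a rational point and semistable reduction over $B$. Let $\cC\to B_1$ be its relatively minimal elliptic surface, and put
\[
\delta(C)=\tr(\sigma\mid H^\ev(\cC)).
\]
All members of the model $(C_0,\cC,C_0\times B_2)$ have nef canonical class. So (Q1) gives
\begin{equation}\label{eCurve}
\nu(C)=\delta(C).
\end{equation}
By (Q1) again, every other connected $G$-curve has $\nu=0$. Points have $\nu=0$ as well. The main step is the following.

\begin{proposition}\label{pSurface}
If $S$ is a connected surface over $\KK$ on which $G$ acts faithfully, then $\nu(S)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lNu}, $\nu$ is a $G$-birational invariant of surfaces. If $S$ is not ruled, we may assume that $K_S$ is nef. Then only one atom has $H_0\ne0$, and $\dim(H_0^\ev)^G\ge3$. If $S$ is rational, it has no odd cohomology. So let $S$ be ruled over a curve $C$ of positive genus. By (Q2), $\kappa$ acts on $H^\odd(S_0)\simeq H^1(C_0)\otimes H^*(\P^1)$ through the second factor. So exactly two atoms have $H_0^\odd\neq0$, and for both $H_0^\odd\simeq H^1(C_0)$.

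We may therefore assume that $C$ has genus one and that $G$ acts on it by translations. We will show, on a suitable model, that both atoms are elliptic, that both have $\delta=\delta(C)$, and that their signs $\varepsilon$ are opposite.

\medskip
\emph{Step 1: the model.} The group $K$ acts faithfully on the generic conic of $S\to C$. Its anticanonical sections form the sum of the three nontrivial characters of $K$. So the conic has an equation $\sum f_kx_k^2=0$, and $\sigma$ permutes the three terms up to factors. The same holds for the generic conics of the two families to be compactified, over the function fields of $\cC$ and of $C_0\times B_2$.

Given such a conic over the function field of a smooth $G$-curve or $G$-surface $T$, let $\Delta_k$ be the union of the prime divisors along which the order of $f_k$ differs in parity from the other two orders. The $\Delta_k$ have no common component, and $\sigma$ permutes them cyclically. Put $\Delta=\Delta_1+\Delta_2+\Delta_3$. Rescaling the coordinates locally gives a canonical, hence $G$-equivariant, conic bundle $\pi\colon S_T\to T$. Its local equation is $\sum h_kx_k^2=0$, where $h_k$ defines $\Delta_k$. It is smooth if the $\Delta_k$ are smooth and $\Delta$ has normal crossings, which we can achieve by blowing up points of $\Delta$. The quotient $S_T/K$ is then the $\P^1$-bundle $\sum h_ky_k=0$, so
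\begin{equation}\label{eInv}
H^*(S_T)^K=H^*(T)\oplus\xi H^*(T).
\end{equation}

We replace $S$ by this conic bundle over $C$, and assume that the points of its discriminant are rational over $\C(B)$. As its model we take the conic bundles $S_0,S_1,S_2$ over $C_0$ and over blowups $T_1\to\cC$ and $T_2\to C_0\times B_2$, blowing up only where necessary. Let $\eta_i$ be sufficiently ample invariant classes on $T_i$ of the same degree on $C_0$. Then $\xi+\pi^*\eta_i$ are the ample classes required in Definition \ref{dSystem}. By \eqref{eInv} and (Q3), $\kappa_0$ has exactly two eigenvalues $\lambda_\pm$, and both atoms are elliptic.

\medskip
\emph{Step 2: the traces.} We first check that $\Delta\subset\cC$ contains no fixed point of $\sigma$. No component of $\Delta$ is $\sigma$-stable. A horizontal component is a section. It differs from its image under $\sigma$ by a nonzero torsion section, so the two are disjoint. A fibre containing a fixed point is smooth or a polygon. Since $\sigma$ has order three, it preserves each component of such a fibre, so none of them lies in $\Delta$.

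Hence $T_1\to\cC$ blows up only free $\sigma$-orbits. Since $\sigma$ permutes the nontrivial characters of $K$ cyclically, \eqref{eInv} gives
\begin{equation}\label{eTotal}
\tr(\sigma\mid H^\ev(S_1))=2\tr(\sigma\mid H^\ev(T_1))=2\delta(C).
\end{equation}

Now regard $(S_0,S_1)$ as a system for the smaller group $\langle\sigma\rangle$. The surface $S$ is $\sigma$-birational to $C\times\P^1$ with a product action. If $\sigma$ acts nontrivially on $C$, this follows from Tsen's theorem over $C/\sigma$. Otherwise we apply Tsen's theorem over $C$ and diagonalise $\sigma$. By (Q3), the system $(C_0\times\P^1,\cC\times\P^1)$ has two atoms, each with $\dim H_0^\odd=2$ and $\delta=\delta(C)$.

As in the proof of Lemma \ref{lNu}, the two systems are joined by blowups and blowdowns whose centres are $\sigma$-orbits of curves or points in the threefolds. The atoms of such a centre have $H_0^\odd=0$. They also have $\delta\ge0$, because $\sigma$ either permutes three components or acts trivially on the even cohomology. By Proposition \ref{pBlowup}, two of the $\langle\sigma\rangle$-atoms of $(S_0,S_1)$ have $\dim H_0^\odd=2$ and $\delta=\delta(C)$. All the others have $H_0^\odd=0$ and $\delta\geq0$. By \eqref{eTotal} they have $\delta=0$.

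Passing to the parameters of the $G$-system $(S_0,S_1,S_2)$ is a specialisation, so it can only merge these atoms. Each of the two elliptic atoms receives exactly one of the first two. So both have $\delta=\delta(C)$.

\medskip
\emph{Step 3: the signs.} Specialise $\tau$ to $0$. Send $Q^d$ to $q^{c_1\cdot d}$ if $d$ has degree zero on the nef class $(\pi^*\eta_1,\pi^*\eta_2)$, and to $0$ otherwise. Then only curves in fibres of $\pi$ are counted. With suitable labelling, $\lambda_\pm$ becomes $\pm2q$. Let $N_0\subset H^*(S_0)$ and $N_2\subset H^\odd(S_2)$ be the sums of the nontrivial $K$-isotypic components. We claim that the specialised $\kappa$ acts on both as $-2q$.

The space $N_0$ is spanned by the differences $\ell-\ell'$ of the two lines in the singular fibres. For degree reasons only lines contribute, and
\[
\kappa(\ell-\ell')=q\bigl((\ell-\ell')\cdot\ell\bigr)\ell+q\bigl((\ell-\ell')\cdot\ell'\bigr)\ell'=-2q(\ell-\ell').
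\]

For $N_2$ we use the classical Prym computation, cf.\ \cite{Bea77}. The group $K$ acts trivially on $H^1(S_2)=H^1(T_2)$ and on its dual $H^5(S_2)$. So $N_2\subset H^3(S_2)$, and again only lines contribute. Let $\widetilde\Delta$ be the normalisation of the curve of lines in fibres. It is a double cover of $\bigsqcup\Delta_k$, with involution $\iota$. Let $\psi\colon H^1(\widetilde\Delta)\to H^3(S_2)$ be the map given by the universal line, and let $\psi^t$ be given by the transposed correspondence. A general line has normal bundle $\mathcal O\oplus\mathcal O(-1)$. So the virtual class of the space of lines is its fundamental class, and $\kappa=q\,\psi\psi^t$ on $N_2$.

The composite $\psi^t\psi$ is induced by a one-cycle supported on $\widetilde\Delta\times_{T_2}\widetilde\Delta$. Its multiplicities are $\ell^2=-1$ along the diagonal and $\ell\cdot\ell'=1$ along the graph of $\iota$, as one computes over a curve transversal to $\Delta$. So $\psi^t\psi=\iota-1$.

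The group $K$ acts trivially on the cohomology of $S_2\setminus\pi^{-1}(\Delta)$. Hence $N_2$ restricts to zero there, and lies in the Gysin image from the resolution of $\pi^{-1}(\Delta)$. In degree three this is the image of $\psi$. Over each $\Delta_k$ the group $K$ acts on $\widetilde\Delta$ through $\iota$. So $N_2$ is the image of the $\iota$-anti-invariant classes, and the claim follows.

By the claim, the atom $\lambda_+$ contains no part of $N_0$ or $N_2$. So it has $\varepsilon=+1$. If $S_0\to C_0$ has a singular fibre, then $0\ne N_0\subset H_0(\lambda_-)$, and $\lambda_-$ has $\varepsilon=-1$.

Suppose that there is no singular fibre. The ratios $f_k/f_l$ then define three $2$-torsion line bundles on $C_0$ with trivial product. The translation $\sigma$ permutes them cyclically and acts trivially on $\Pic^0(C_0)$. So they are equal, and hence trivial. Thus $S_0=C_0\times\P^1$, $T_2=C_0\times B_2$ and $S_2=C_0\times S'$ as $K$-varieties. Here $S'\to B_2$ is a conic bundle with singular fibres over the branch points of $D\to B_2$. The group $K$ exchanges the two components of each, so $N_2\supset H^1(C_0)\otimes(\ell-\ell')\neq0$. As $T_2$ contains no rational curve, (Q3) shows that $\lambda_\pm$ are the only eigenvalues of $\kappa_2$. So $N_2\subset H_2(\lambda_-)$, and again $\varepsilon=-1$.

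In all cases $\nu(S)=\delta(C)-\delta(C)=0$.
\end{proof}

Now let $Y$ be a connected fourfold with a faithful $G$-action. Along a $G$-stable component of $Y^K$, the three nontrivial characters of $K$ occur in the normal bundle with the same positive multiplicity. So the component is a curve, and each character occurs once. Let $\mathcal E(Y)$ be the set of these curves that have genus one and on which $G$ acts by translations.

\begin{theorem}\label{tInvariant}
The number
\[
J(Y)=\nu(Y)+2\sum_{C\in\mathcal E(Y)}\delta(C)
\]
takes the same value on any two $G$-birational smooth projective fourfolds over $\KK$ with faithful $G$-action.
\end{theorem}

\begin{proof}
By equivariant weak factorisation over $\KK$, it suffices to treat a blowup $\widetilde Y\to Y$ along a smooth centre $Z$ of dimension at most two whose components form one orbit. Every $G$-stable component of $\widetilde Y^K$ maps into a $G$-stable component $C$ of $Y^K$.

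If $C\not\subset Z$, then $C\cap Z$ is finite. Over a point of $C\cap Z$ the group $K$ has only finitely many fixed points, since its four weights on the tangent space of $Y$ are distinct. So the only $G$-stable component over $C$ is its strict transform, which is isomorphic to $C$.

If $C\subset Z$, then $Z$ is connected. The $K$-weights of $TZ$ along $C$ are permuted by $\sigma$, so $Z=C$. The fixed locus of $K$ over $C$ then consists of three disjoint curves permuted by $\sigma$.

Hence $\mathcal E$ changes only if $Z\in\mathcal E(Y)$. In that case it loses $Z$, while $\nu$ increases by $2\delta(Z)$ by Lemma \ref{lNu} and \eqref{eCurve}. In every other case $\nu(Z)=0$. We have seen this for points, for disconnected centres and for the other curves. A connected $G$-stable surface in $Y$ is not fixed pointwise by $K$. So $G$ acts faithfully on it, and Proposition \ref{pSurface} applies.
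\end{proof}

\section{The $A_4$-cubic fourfolds}\label{sA4}

It remains to compute $J$ for the cubics of Example \ref{exA4}.

\begin{proof}[Proof of Theorem \ref{tA4}(2)]
Suppose that $X$ and $X'$ are $G$-birational. Spread the map out over an integral finitely generated $\overline{\mathbb Q}$-subalgebra of $\C$ containing $\alpha,\beta,\mu$. Since $\mu$ is transcendental, we can restrict to a complex curve on which $\mu$ is not constant. We obtain smooth $G$-birational cubics, again called $X$ and $X'$, over a field $\KK$ as in Section \ref{sInvariant}, with $\mu\in\KK\setminus\C$.

Choose $B$ and $U$ so that Theorem \ref{tInvariant} applies, and let $p\in B$ be a zero of $\mu$. Choose $B_1\to B$ ramified over $o$ and $p$, and over no point of $B\setminus U$ other than $p$. For this, adjoin the cube root of a function that has simple zeros at $o$ and $p$ and is a unit at the other points of $B\setminus U$.

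A smooth cubic fourfold has no odd cohomology, so $\nu(X)=\nu(X')=0$. In each of the two cubics, the fixed locus of $K$ consists of three points permuted by $\sigma$ and a smooth cubic curve in the plane $x=y=z=0$. The two curves are
\[
C\colon\ abc+\mu\,\Theta=0,\qquad C'\colon\ 27\mu\,abc+\Theta=0,
\]
where $\Theta=(a+b+c)(a+\omega b+\omega^2c)(a+\omega^2b+\omega c)$. On both, $\sigma$ is a nontrivial translation. So Theorem \ref{tInvariant} gives $\delta(C)=\delta(C')$.

The elliptic surfaces $\cC$ and $\cC'$ have singular fibres. So both have $H^1=H^1(B_1)$, with $H^3$ dual to it. Hence $\sigma$ has the same Lefschetz number on both, that is,
\[
\chi(\cC^\sigma)=\chi(\cC'^{\,\sigma}).
\]
Fixed points lie over ramification points of $B_1\to B$. Over $U$ there are none, since $\sigma$ translates the fibres. Over $p$ both fibres are polygons. The polygon in $\cC$ contains the three sides of the triangle $abc=0$. These are permuted cyclically, so $\sigma$ rotates the polygon and $\cC^\sigma$ is empty. The polygon in $\cC'$ contains the three sides of the triangle $\Theta=0$, each of which is $\sigma$-stable. So $\sigma$ preserves all its components and acts trivially on its cohomology. Therefore $\chi(\cC'^{\,\sigma})$ is the number of components, which is positive. This is a contradiction.
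\end{proof}

The proof needs the fixed elliptic curve to vary in a family. It therefore leaves the following cases open.

\begin{question}
Are the cubics of Theorem \ref{tA4} $A_4$-birational for some algebraic values of $\mu$, and if so, for which? What happens for actions of $A_4$ on Gale dual pairs outside this family?
\end{question}

\begin{thebibliography}{BLMNPS21}

\bibitem[AKMW02]{AKMW} D.~Abramovich, K.~Karu, K.~Matsuki, J.~W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002).

\bibitem[AT19]{AT19} D.~Abramovich, M.~Temkin, \emph{Functorial factorization of birational maps for qe schemes in characteristic 0}, Algebra Number Theory 13 (2019).

\bibitem[Add16]{Add16} N.~Addington, \emph{On two rationality conjectures for cubic fourfolds}, Math. Res. Lett. 23 (2016).

\bibitem[BLMNPS21]{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry, P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).

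\bibitem[Bea77]{Bea77} A.~Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem[Beh99]{Beh99} K.~Behrend, \emph{The product formula for Gromov-Witten invariants}, J. Algebraic Geom. 8 (1999).

\bibitem[Bli17]{Bli17} H.~F.~Blichfeldt, \emph{Finite collineation groups}, University of Chicago Press, 1917.

\bibitem[BvBM25a]{BvBM25a} C.~B\"ohning, H.-C.~Graf von Bothmer, L.~Marquand, \emph{Fourier-Mukai partners of non-syzygetic cubic fourfolds and Gale duality}, arXiv:2505.10627.

\bibitem[BvBM25b]{BvBM25b} C.~B\"ohning, H.-C.~Graf von Bothmer, L.~Marquand, \emph{Counting Fourier-Mukai partners of cubic fourfolds}, arXiv:2509.22491.

\bibitem[Bri08]{Bri08} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem[BFM24]{BFM24} C.~Brooke, S.~Frei, L.~Marquand, \emph{Cubic fourfolds with birational Fano varieties of lines}, arXiv:2410.22259.

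\bibitem[BFMQ24]{BFMQ24} C.~Brooke, S.~Frei, L.~Marquand, X.~Qin, \emph{Birational geometry of Fano varieties of lines on cubic fourfolds containing pairs of cubic scrolls}, arXiv:2407.18904.

\bibitem[BM26]{BM26} C.~Brooke, L.~Marquand, \emph{Birational cubic fourfolds via an Enriques Cremona transformation}, arXiv:2609.10353.

\bibitem[CKK25]{CKK25} L.~F.~Cavenaghi, L.~Katzarkov, M.~Kontsevich, \emph{Atoms meet symbols}, arXiv:2509.15831.

\bibitem[FL23]{FL23} Y.-W.~Fan, K.-W.~Lai, \emph{New rational cubic fourfolds arising from Cremona transformations}, Algebr. Geom. 10 (2023).

\bibitem[Fay26]{Fay26} A.~Fay, \emph{Equivariant irrationality of very general symmetric Verra fourfolds}, arXiv:2605.30439.

\bibitem[GZ26]{GZ26} H.~Guo, R.~Zhang, \emph{Derived Torelli for Kuznetsov components of cubic fourfolds}, arXiv:2611.01716.

\bibitem[Har12]{Har12} H.~Hartmann, \emph{Cusps of the K\"ahler moduli space and stability conditions on K3 surfaces}, Math. Ann. 354 (2012).

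\bibitem[Huy23]{Huy23} D.~Huybrechts, \emph{The geometry of cubic hypersurfaces}, Cambridge University Press, 2023.

\bibitem[Iri23]{Iri23} H.~Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem[Iri26]{Iri26} H.~Iritani, \emph{Notes on the decomposition theorem for blowups}, arXiv:2604.10028.

\bibitem[KKPY25]{KKPY25} L.~Katzarkov, M.~Kontsevich, T.~Pantev, T.~Y.~Yu, \emph{Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.

\bibitem[KM26]{KM26} K.~Kemboi, L.~Marquand, \emph{Cubic fourfolds, lines, and Kuznetsov components}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[KT19]{KT19} M.~Kontsevich, Yu.~Tschinkel, \emph{Specialization of birational types}, Invent. Math. 217 (2019).

\bibitem[Nik80]{Nik80} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

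\bibitem[Ouc21]{Ouc21} G.~Ouchi, \emph{Automorphism groups of cubic fourfolds and K3 categories}, Algebr. Geom. 8 (2021).

\bibitem[Plo07]{Plo07} D.~Ploog, \emph{Equivariant autoequivalences for finite group actions}, Adv. Math. 216 (2007).

\end{thebibliography}

\end{document}
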